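\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\ar}{\leftarrow}
\newcommand{\rar}{\rightarrow}
\newcommand{\lrar}{\leftrightarrow}
\newcommand{\no}{\mathit{not}\ }
\newcommand{\Body}{\mathit{Body}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}

\title{A Direct Proof of the Completion Theorem\\ for Tight GRINGO Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Harrison, Lifschitz, and Raju that
describes the stable models of a tight {\sc gringo} program by its completion.
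The theorem is proved in full, with intervals, arithmetic, choice rules,
constraints, and arbitrary aggregates. The argument examines the reduct of the
program as it stands. It needs no normal form, no strongly equivalent
transformations, and no analysis of positive and negative occurrences of atoms
in formulas, and it assumes nothing about stable models beyond their
definition.
\end{abstract}

\section{Introduction}

Completion \citep{cla78} lets us reason about a logic program in classical
logic, provided that the models of the completion are the stable models of the
program. \citet{fag94} showed that this is so for tight programs, and
\citet{har17} extended his result to a large part of the input language of the
grounder {\sc gringo}. The purpose of this note is to simplify the proof of
their theorem.

The idea can be seen in the program
\[
\begin{array}{l}
\{p(1..2)\},\\
q(X)\ar p(X)\land\no r(X),\\
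r(X)\ar p(X)\land\no q(X).
\end{array}
\]
The set $\{p(1),q(1)\}$ satisfies its completion. If we ground the program,
form the reduct relative to this set, and simplify away $\top$ and $\bot$, we
are left with
\[
p(1),\qquad p(1)\rar q(1).
\]
The choice has become a fact, and the recursion between $q$ and $r$ is gone.
Any model of the reduct must contain $p(1)$, and then $q(1)$, so that our set
is stable.

Two features of this example are general. First, whenever the body and the head
of a rule are true, the reduct of the head amounts to a conjunction of atoms.
For this reason, the different kinds of rules need not be separated or
rewritten. Second, \emph{every} atom remaining in the reduct of a body is
accounted for by an edge of the dependency graph, because that graph has edges
for all predicate symbols inside aggregates. An aggregate is represented by a
complicated formula, but to evaluate its reduct we only need to know that two
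interpretations agreeing on the atoms of a formula give it the same truth
value.

The original proof \citep[Appendix~B]{har17} consists of ten lemmas and relies
on four outside results. It converts the program into infinitary rules with
atomic heads using the theory of strong equivalence \citep{har15}, and sets the
constraints aside using an infinitary version of a proposition of
\citet{fer05e}. Then it introduces a second notion of completion and a second
notion of tightness, compares each with the first, and applies two lemmas of
\citet{lif13}, one of which is an infinitary form of Fages' theorem. More
recently, \citet{fan22} strengthened Fages' theorem for propositional rules
with arbitrary bodies, and noted that their argument extends to infinitary
formulas. That argument goes through pointwise stable models and two lemmas on
strictly positive occurrences of atoms. Putting it in place of the infinitary
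Fages theorem would leave the conversion of the program still to be done. The
two observations above let us dispense with both the conversion and the general
theorem.

The ingredients that we keep are known. Lemma~\ref{lem:body} below is
essentially Lemma~3 of \citet{har17}; we prove it by shortening their argument.
Lemma~\ref{lem:comp} adapts the correspondence between completion and supported
models due to \citet{apt88}. Induction along dependencies goes back to Fages,
and we arrange it as \citet{fan22} do, by choosing a missing atom that depends
on no other missing atom. A tightness condition that counts all nonnegated
occurrences, regardless of polarity, was used by \citet{geb15}. What is offered
here is the direct route from the definitions to the theorem.

Sections~\ref{sec:programs} and~\ref{sec:formulas} review programs and
formulas, and Sections~\ref{sec:completion} and~\ref{sec:tight} review
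completion and tightness and state the theorems. The semantics of programs is
recalled in Appendix~\ref{sec:semantics}. All these definitions follow
\citet{har17}, with aggregates included from the start. The whole proof is in
Appendix~\ref{sec:proofs}.

\section{Programs}\label{sec:programs}

\emph{Terms} are built from numerals (which we identify with integers),
symbolic constants, variables, $\mathit{inf}$, and $\mathit{sup}$ by three
constructions: $f(\bt)$, for a symbolic constant~$f$; $\mathit{op}(\bt)$, for
the name $\mathit{op}$ of a partial operation on integers; and $(t_1..t_2)$.
Here $\bt$ is a tuple of terms. An expression without variables is
\emph{ground}, and a ground term without operation names and intervals is
\emph{precomputed}. A fixed total order on precomputed terms gives meaning to
the relation symbols $=$, $\neq$, $<$, $>$, $\leq$, $\geq$; we write $\prec$
for any of them. Each ground term~$t$ has a set $[t]$ of precomputed
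\emph{values} (Section~\ref{ssec:values}), and for a tuple
$\bt=t_1,\dots,t_n$ we put $[\bt]=[t_1]\times\dots\times[t_n]$.

An \emph{atom} $p(t_1,\dots,t_n)$, where $p$ is a symbolic constant and
$n\geq0$, has the \emph{predicate symbol} $p/n$. A \emph{literal} is either
\emph{positive}, $p(\bt)$, or \emph{negative}, $\no p(\bt)$. A
\emph{comparison} has the form $t_1\prec t_2$. In an \emph{aggregate
expression}
\begin{equation}\label{agg}
\alpha\{\bt:\bC\}\prec s,
\end{equation}
the tuple $\bt$ is non-empty, $\bC$ is a conjunction of literals and
comparisons, and $s$ is a variable or a precomputed term. The name $\alpha$
comes with an arbitrary function $\widehat\alpha$ from sets of non-empty tuples
of precomputed terms to precomputed terms.

A \emph{program} is a set of \emph{basic rules}, \emph{choice rules}, and
\emph{constraints}, written respectively as
\begin{equation}\label{rules}
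p(\bt)\ar\Body,\qquad \{p(\bt)\}\ar\Body,\qquad \ar\Body,
\end{equation}
where $\Body$ is a conjunction of literals, comparisons, and aggregate
expressions. The \emph{local} variables of a rule are those that occur in it
only within the parts $\alpha\{\bt:\bC\}$ of aggregate expressions; its other
variables are \emph{global}. Substituting precomputed terms for all global
variables gives an \emph{instance} of the rule. By an instance of a program we
mean an instance of one of its rules.

An \emph{interpretation} is any set of atoms $p(\br)$ with $\br$ precomputed.
The \emph{vocabulary} of a program consists of all such atoms whose predicate
symbols occur in the program.

\section{Formulas}\label{sec:formulas}

Formulas and their \emph{arguments} are defined together. Arguments are built
from numerals, symbolic constants, variables, $\mathit{inf}$, and
$\mathit{sup}$ by applying symbolic constants as function symbols and by
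forming expressions $\alpha\{\bZ\mid F\}$, where $F$ is a formula and $\bZ$ is
a non-empty tuple of distinct variables, bound in this expression.
\emph{Formulas} are built by connectives and quantifiers from $\bot$ and
\[
p(a_1,\dots,a_n),\qquad a_1\prec a_2,\qquad a\in t,
\]
where $a,a_1,a_2,\dots$ are arguments and $t$ is a term.

Closed formulas are evaluated in an interpretation $\I$ classically, with
variables ranging over precomputed terms. Constants and function symbols have
their Herbrand meaning, and the value of $\alpha\{\bZ\mid F\}$ is
\[
\widehat\alpha\bigl(\{\br : \I\models F^{\bZ}_{\br}\}\bigr),
\]
where $F^{\bZ}_{\br}$ is the result of substituting the precomputed terms $\br$
for the free occurrences of~$\bZ$. Once arguments are replaced by their values,
$p(\br)$ is true iff it belongs to~$\I$, a comparison is decided by the fixed
order, and $r\in t$ is true iff $r$ belongs to~$[t]$.

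\section{Completion}\label{sec:completion}

The translation $\phi$ sends $p(\bt)$, $\no p(\bt)$, and $t_1\prec t_2$,
respectively, to
\begin{gather*}
\exists\bZ(\bZ\in\bt\land p(\bZ)),\qquad
\exists\bZ(\bZ\in\bt\land\neg p(\bZ)),\\
\exists Z_1Z_2(Z_1\in t_1\land Z_2\in t_2\land Z_1\prec Z_2).
\end{gather*}
Membership between tuples is read componentwise, and the variables introduced
by a translation are always fresh. For a list $\bX$ of variables, $\phi^{\bX}$
extends $\phi$ by sending~\eqref{agg} to
\begin{equation}\label{phiagg}
\exists Y\bigl(\alpha\{\bZ\mid\exists\bX(\bZ\in\bt\land\phi\bC)\}\prec Y
\land Y\in s\bigr).
\end{equation}
Conjunctions are translated term by term.

Let $\Gamma$ be a finite program, and let $R_1,\dots,R_k$ be its rules with
$p/n$ in the head. Take a tuple $\bV$ of $n$ distinct fresh variables. If
$R_i$, written as in~\eqref{rules}, has local variables $\bX$ and global
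variables $\bU_i$, let $F_i$ be
\[
\begin{array}{ll}
\bV\in\bt\land\phi^{\bX}(\Body) & \text{if $R_i$ is a basic rule},\\[2pt]
\bV\in\bt\land\phi^{\bX}(\Body)\land p(\bV) & \text{if $R_i$ is a choice rule}.
\end{array}
\]
The \emph{completion} of $\Gamma$ contains, for each $p/n$ occurring in
$\Gamma$, the \emph{completed definition}
\begin{equation}\label{compdef}
\forall\bV\Bigl(p(\bV)\lrar\bigvee_{i=1}^k\exists\bU_i\,F_i\Bigr)
\end{equation}
and, for each constraint of $\Gamma$, with local variables $\bX$ and global
variables $\bU$, the formula
\begin{equation}\label{compcons}
\forall\bU\,\neg\phi^{\bX}(\Body).
\end{equation}

\begin{theorem}\label{thm1}
If $\I$ is a stable model of a finite program $\Gamma$, then $\I$ is a subset
of the vocabulary of $\Gamma$ and a model of its completion.
\end{theorem}

\section{Tight Programs}\label{sec:tight}

The vertices of the \emph{dependency graph} $G_\Gamma$ are the predicate
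symbols occurring in~$\Gamma$. Each basic or choice rule contributes edges from
the predicate symbol of its head to all predicate symbols that occur in a
positive literal or in an aggregate expression of its body. The program is
\emph{tight} if this graph has no cycles.

The main theorem of \citet{har17} can be stated as follows.

\begin{theorem}\label{thm2}
The stable models of a finite tight program are exactly the subsets of its
vocabulary that satisfy its completion.
\end{theorem}

\section{Conclusion}

The completion theorem for {\sc gringo} follows from the definitions once we
look at which atoms remain in the reduct of a rule. The proof opens the
translation of an aggregate only once, to calculate its classical truth value.
Tightness is also used only once, to choose the atom $A$ in
Section~\ref{ssec:thm2}.

In the notation of the appendices, that choice is possible whenever the
following graph on $\I$ has no infinite paths: draw an edge from $A$ to $A'$ if
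some instance $R$ supports $A$ and $A'$ occurs in $B_R^{\I}$. The same proof
thus works under a condition on atoms rather than predicate symbols, similar to
tightness on an interpretation \citep{lif13} and to local tightness
\citep{fan24}.

\appendix

\section{Semantics of Programs}\label{sec:semantics}

\subsection{Values of Ground Terms}\label{ssec:values}

A numeral, a symbolic constant, $\mathit{inf}$, or $\mathit{sup}$ is its own
only value. The values of $f(\bt)$ are the terms $f(\br)$ with $\br\in[\bt]$.
The values of $\mathit{op}(\bt)$ are the results of applying the operation to
the tuples in $[\bt]$ that lie in its domain. The values of $(t_1..t_2)$ are
the integers $m$ such that $k_1\leq m\leq k_2$ for some integers $k_1\in[t_1]$
and $k_2\in[t_2]$. In particular, $[s]=\{s\}$ when $s$ is precomputed.

\subsection{Infinitary Formulas and Reducts}

\emph{Infinitary formulas} are built from $\bot$ and atoms $p(\br)$, with $\br$
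precomputed, by implication and by conjunctions and disjunctions of sets of
formulas, with finite depth of nesting. We write $\neg F$ for $F\rar\bot$ and
$\top$ for $\neg\bot$. Satisfaction is classical.

The \emph{reduct} $F^{\I}$ is $\bot$ if $\I\not\models F$. Otherwise, an atom is
its own reduct, and the reduct of a conjunction, disjunction, or implication is
formed by applying the same connective to the reducts of its immediate
subformulas.\footnote{Some presentations omit the test $\I\not\models F$ for
conjunctions and disjunctions. The resulting reduct is classically equivalent,
since a false conjunction has a false member and a false disjunction has only
false members.} An interpretation $\I$ is a \emph{stable model} of $F$ if it is
a minimal model of $F^{\I}$ with respect to inclusion \citep{fer05,tru12}.

Forming the reduct only replaces subformulas that are false in $\I$ by $\bot$,
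and no false atom escapes replacement. Hence
\begin{equation}\label{red}
\text{$\I\models F^{\I}$ iff $\I\models F$,\quad and all atoms occurring in
$F^{\I}$ belong to $\I$.}
\end{equation}

\subsection{From Rules to Infinitary Formulas}

The translation $\tau$ sends ground literals $p(\bt)$ and $\no p(\bt)$ to
\[
\bigvee_{\br\in[\bt]}p(\br)\qquad\text{and}\qquad
\bigvee_{\br\in[\bt]}\neg p(\br).
\]
It sends a ground comparison $t_1\prec t_2$ to $\top$ if $r_1\prec r_2$ for
some $r_1\in[t_1]$ and $r_2\in[t_2]$, and to $\bot$ if not. Conjunctions are
again translated term by term.

Let $E$ be an aggregate expression~\eqref{agg} with $s$ precomputed, let $\bX$
list its variables, and let $D$ be the set of all tuples of precomputed terms
of the length of~$\bX$. For $\Delta\subseteq D$, put
$[\Delta]=\bigcup_{\br\in\Delta}[\bt^{\bX}_{\br}]$. Then $\tau E$ is the
conjunction of
\begin{equation}\label{tauagg}
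\bigwedge_{\br\in\Delta}\tau(\bC^{\bX}_{\br})\;\rar
\bigvee_{\br\in D\setminus\Delta}\tau(\bC^{\bX}_{\br})
\end{equation}
over all $\Delta\subseteq D$ for which $\widehat\alpha[\Delta]\prec s$ fails.

For an instance $R$, written as in~\eqref{rules}, let $B_R$ be $\tau(\Body)$,
and let $H_R$ be
\[
\bigwedge_{\br\in[\bt]}p(\br),\qquad
\bigwedge_{\br\in[\bt]}\bigl(p(\br)\lor\neg p(\br)\bigr),
\qquad\text{or}\qquad\bot,
\]
according as $R$ is a basic rule, a choice rule, or a constraint. The formula
$\tau\Gamma$ is the conjunction of the implications $B_R\rar H_R$ over all
instances $R$ of $\Gamma$, and the \emph{stable models of $\Gamma$} are those
of $\tau\Gamma$.

\section{Proofs}\label{sec:proofs}

Fix a finite program $\Gamma$ and an interpretation $\I$. We say that an
instance $R$ of $\Gamma$ \emph{supports} an atom $A$ if
\[
A\in\I,\qquad A\text{ occurs in }H_R,\qquad\text{and}\qquad\I\models B_R.
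\]
An atom is \emph{supported} if some instance of $\Gamma$ supports it.

\subsection{Relationship between Completion and Support}

\begin{lemma}\label{lem:body}
If an instance $R$ has body $\Body$ and local variables $\bX$, then
$\I\models\phi^{\bX}(\Body)$ iff $\I\models B_R$.
\end{lemma}

\begin{proof}
We compare the two translations of each conjunctive term. For a ground literal
$p(\bt)$, both say that $p(\br)\in\I$ for some $\br\in[\bt]$. For
$\no p(\bt)$, both say that $p(\br)\notin\I$ for some $\br\in[\bt]$. For a
ground comparison, both say that the relation holds for some values of its two
sides.

It remains to consider an aggregate expression $E$ of the form~\eqref{agg},
with $s$ precomputed. Members of $\bX$ not occurring in $E$ are quantified
vacuously in~\eqref{phiagg}, and we drop them. Let
\[
\Delta_0=\{\br\in D:\I\models\tau(\bC^{\bX}_{\br})\}.
\]
The antecedent of~\eqref{tauagg} is true iff $\Delta\subseteq\Delta_0$, and its
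consequent is false iff $\Delta_0\subseteq\Delta$. So~\eqref{tauagg} is false
exactly when $\Delta=\Delta_0$, and $\I\models\tau E$ iff
$\widehat\alpha[\Delta_0]\prec s$. By the first paragraph, $\Delta_0$ is also
the set of tuples $\br$ such that $\I\models(\phi\bC)^{\bX}_{\br}$. The values
of $\bZ$ satisfying $\exists\bX(\bZ\in\bt\land\phi\bC)$ therefore form the set
$[\Delta_0]$. Since $[s]=\{s\}$, formula~\eqref{phiagg} too is true iff
$\widehat\alpha[\Delta_0]\prec s$.
\end{proof}

\begin{lemma}\label{lem:comp}
The interpretation $\I$ is a subset of the vocabulary of $\Gamma$ and satisfies
the completion of $\Gamma$ iff $\I\models\tau\Gamma$ and all atoms in $\I$ are
supported.
\end{lemma}

\begin{proof}
Substitution for global variables commutes with $\phi^{\bX}$, so that
quantifying over the global variables of a rule amounts to quantifying over its
instances. By Lemma~\ref{lem:body}, formulas~\eqref{compcons} thus say that
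$\I\models B_R\rar H_R$ for all instances $R$ of constraints. In the same way,
the right-hand side of~\eqref{compdef} is true for the value $\br$ of $\bV$ iff
there is an instance $R$ such that
\begin{center}
$p(\br)$ occurs in $H_R$, \ $\I\models B_R$, \ and, if $R$ is a choice rule,
$p(\br)\in\I$.
\end{center}

Read from right to left, the completed definitions therefore say that
$\I\models B_R\rar H_R$ for all instances $R$ of basic rules. For choice rules
they require nothing, and $B_R\rar H_R$ is a tautology. Together
with formulas~\eqref{compcons}, then, they express $\I\models\tau\Gamma$.

Read from left to right, they say that all atoms of $\I$ in the vocabulary are
supported. Since atoms outside the vocabulary are never supported, this
condition and the inclusion of $\I$ in the vocabulary hold together iff all
atoms in $\I$ are supported.
\end{proof}

\subsection{The Reduct of a Rule}

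\begin{lemma}\label{lem:reduct}
Let $R$ be an instance of $\Gamma$ such that $\I$ satisfies both $B_R$ and
$H_R$.
\begin{itemize}
\item[(a)] An interpretation satisfies $H_R^{\I}$ iff it contains all atoms
supported by~$R$.
\item[(b)] If $R$ supports $A$, and $A'$ occurs in $B_R^{\I}$, then $G_\Gamma$
has an edge from the predicate symbol of $A$ to that of $A'$.
\end{itemize}
\end{lemma}

\begin{proof}
The reduct of $\neg p(\br)$ is $\bot$ if $p(\br)\in\I$, and $\top$ otherwise.

(a) If $R$ is a basic rule, then $H_R^{\I}$ is $H_R$, and $R$ supports all its
atoms. If $R$ is a choice rule, then each conjunctive term
$p(\br)\lor\neg p(\br)$ turns into $p(\br)\lor\bot$ if $p(\br)\in\I$, and into
$\bot\lor\top$ otherwise. Since $\I\models H_R$, the instance is not a
constraint.

(b) The reducts of the translations of negative literals and comparisons
contain no atoms. So $A'$ comes from a positive literal or from an aggregate
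expression in the body, and in both cases the edge is in $G_\Gamma$ by
definition.
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}

Let $\I$ be stable. Then $\I\models\tau\Gamma$ by~\eqref{red}, so that
$(\tau\Gamma)^{\I}$ is the conjunction of the implications
\begin{equation}\label{redrule}
B_R^{\I}\rar H_R^{\I}
\end{equation}
over all instances $R$ of $\Gamma$. The set $\J\subseteq\I$ of supported atoms
satisfies each of them. Indeed, if $\I\not\models B_R$ then the antecedent is
$\bot$; otherwise $\I\models H_R$, and $\J$ satisfies the consequent by
Lemma~\ref{lem:reduct}(a). The minimality of $\I$ gives $\J=\I$, and the
theorem follows by Lemma~\ref{lem:comp}. \qed

\subsection{Proof of Theorem~\ref{thm2}}\label{ssec:thm2}

One direction is Theorem~\ref{thm1}. For the other, let $\Gamma$ be tight, and
let $\I$ be a subset of its vocabulary satisfying its completion. By
Lemma~\ref{lem:comp}, $\I\models\tau\Gamma$ and all atoms in $\I$ are
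supported. So $(\tau\Gamma)^{\I}$ is again the conjunction of the
implications~\eqref{redrule}, and $\I$ satisfies it by~\eqref{red}.

Suppose that a proper subset $\J$ of $\I$ satisfies it too. Since $G_\Gamma$ is
finite and acyclic, we can choose $A\in\I\setminus\J$ so that no edge leads
from the predicate symbol of $A$ to that of an atom in $\I\setminus\J$. Take an
instance $R$ supporting~$A$; then $\I$ satisfies $B_R$, and hence $H_R$. Every
atom occurring in $B_R^{\I}$ belongs to $\I$ by~\eqref{red}, and therefore to
$\J$, by Lemma~\ref{lem:reduct}(b) and the choice of~$A$. Thus $\I$ and $\J$
agree on the atoms of $B_R^{\I}$. As $\I$ satisfies this formula
by~\eqref{red}, so does~$\J$. Now~\eqref{redrule} gives $\J\models H_R^{\I}$,
and Lemma~\ref{lem:reduct}(a) gives $A\in\J$, a contradiction. Hence $\I$ is a
minimal model of $(\tau\Gamma)^{\I}$. \qed

\end{document}
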